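# Posterior consistency for the three-dimensional Calderón problem with white noise and rougher Gaussian potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bayesian inversion for the non-linear measurement model
$$M_\delta=A(U)+\delta\mathcal E,\qquad A(U)=1_O(-\Delta+U-z)^{-1}1_O,$$
on the three-dimensional torus. Here $z$ is one fixed non-real number, the set $O$ surrounds an inaccessible region, and $\mathcal E$ is white Gaussian noise. The potential has the prior $N(0,(I-\Delta)^{-r})$. For $r\le 1/2$ its realisations are not in $H^{-1}$, the operator has to be renormalised, and the classical uniqueness theorems do not apply.

We prove that $A(U)$ determines $U$ almost surely for every $r>-1/4$. This includes the white noise prior, and it is the whole range in which the second-order term of the direct problem has finite variance. It follows that the conditional mean converges to the unknown as $\delta\to0$, and that the posterior is consistent at almost every true solution. The proof constructs complex geometrical optics solutions from Gaussian concentration and the symmetries of the prior.

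**Keywords:** Posterior consistency, Bayesian inverse problem, Calderón problem, white noise, Anderson Hamiltonian

## 1. Introduction

Many imaging devices probe a body with a field that obeys an elliptic equation. In optical tomography, for example, modulated light is sent in and recorded in an accessible region, and one wants to find the absorption elsewhere. The data are noisy and depend non-linearly on the unknown coefficient.

Bayesian inversion supplements such data with a prior distribution. If the answer is to be independent of the discretisation, the prior has to be defined in the continuum, and the simplest priors are then very rough. Independent Gaussian pixel values lead to white noise, which in three dimensions belongs to $H^\zeta$ only for $\zeta<-3/2$.

Kekkonen, Lassas and Siltanen [16] proved posterior consistency for linear hypoelliptic forward maps and Gaussian priors with covariance of order $-2r$, $r\ge0$. Their main setting is the Bayesian one, where the unknown is drawn from the prior. They point out that this allows much rougher unknowns than regularisation theory does, and they end by asking for an extension to non-linear problems. We give one for the Calderón problem for the Schrödinger equation.

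Let $N=(\mathbb R/2\pi\mathbb Z)^3$ and fix $z\in\mathbb C\setminus\mathbb R$. Let $O\subset N$ be an open set containing the boundary of the cube $[-\pi,\pi]^3$. It may be arbitrarily thin. We consider
$$M_\delta=A(U)+\delta\mathcal E,\qquad A(u)=1_O(-\Delta+u-z)^{-1}1_O. \tag{1.1}$$
For a bounded potential and smooth $\partial O$, the operator $A(u)$ can be computed from $u|_O$ and the Dirichlet-to-Neumann map of the hidden region $N\setminus\overline O$. Recovering $u$ from $A(u)$ therefore requires solving the Calderón problem in that region.

Consistency theorems for non-linear problems, see [22, 23], rest on deterministic stability estimates. For the Calderón problem, Abraham and Nickl [1] use noise-dependent priors on conductivities in $H^s$, $s>2+d/2$. The corresponding potentials are continuous.

For rough priors even uniqueness is missing. After the work of Sylvester and Uhlmann [28] and Novikov [24], uniqueness has been extended to conductivities with one derivative [6, 7, 11, 13] and, in three dimensions, to potentials in $W^{-1,3}$ [12]. A recent preprint [25] gives a counterexample for bounded measurable conductivities. The results on random potentials in [5, 18] recover the principal symbol of the covariance from high-frequency scattering data.

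We recover the realisation itself, from a single frequency, for priors whose regularity can be arbitrarily close to $H^{-7/4}$. To our knowledge this is the first uniqueness theorem for a three-dimensional white noise potential. As in the random data theory of wave equations [4], randomness replaces the missing regularity and the conclusion holds almost surely.

Several ingredients come from earlier work. The Schrödinger operator with a three-dimensional white noise potential was constructed in [10, 17], and more general noises are treated in [21]. We give a short independent construction because we need its estimates. It uses an exponential transform, as in [15], and a spectral gap inequality, in the spirit of [19]. The antiperiodic setting for exponentially growing solutions is due to Hähner [14]. Gaussian concentration and the non-commutative Khintchine inequality have been applied to self-adjoint random Schrödinger operators by Black, Drogin and Hernández [2]. The main new step here is Lemma 4, which controls the exponentially conjugated operator without treating the potential as a small perturbation.

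Section 2 contains the results. In Section 3 we construct the forward map, and in Section 4 we prove uniqueness. The posterior distribution is treated in Section 5.

### Notations

The torus has total measure one, $e_k(x)=e^{ik\cdot x}$, and $x=(x_1,x')$. The $L^2$ inner product $(\cdot,\cdot)$ is linear in its first argument. Operator norms without a subscript are taken on $L^2$ unless other spaces are specified. The derivative of a map $F$ in the direction $h$ is $dF[h]$, and $D=-i\nabla$. For $\tau\ge1$ we put
$$\|f\|_{W^{s,p}_\tau}=\|(1-\tau^{-2}\Delta)^{s/2}f\|_p,\qquad H^s_\tau=W^{s,2}_\tau,\qquad \|f\|_{C_\tau}=\|f\|_\infty+\tau^{-1/4}[f]_{1/4},$$
where $[\,\cdot\,]_{1/4}$ is the Hölder seminorm.

## 2. Uniqueness and convergence results

Let $\Pi_0$ be the law of a real, centred, stationary Gaussian field $U$ on $N$. We assume that the numbers $\sigma_k=(\mathbb E|\hat U(k)|^2)^{1/2}$ are even in each coordinate of $k$ and satisfy
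$$\sigma_k\le C(1+|k|)^{\beta}\quad\text{for some }0<\beta<1/4. \tag{2.1}$$
Every prior $N(0,\sigma^2(I-\Delta)^{-r})$ with $r>-1/4$ has these properties. No smallness of $\sigma$ is required.

Write $U_n$ for the part of $U$ with frequencies $|k|\le n$. Limits in $n$ are taken along powers of two.

**Theorem 1.** *Let $U\sim\Pi_0$. There are deterministic real constants $c_n$ such that, almost surely, the lowest eigenvalue of*
$$H_n=-\Delta+U_n-c_n$$
*converges and $(H_n-z)^{-1}$ converges in operator norm.*

We give (1.1) its meaning by setting
$$A_n(U)=1_O(H_n-z)^{-1}1_O,\qquad A(U)=\lim_{n\to\infty}A_n(U).$$
Theorem 1 determines $c_n$ up to a convergent sequence, and changing that sequence only shifts $z$ by a real constant. If $U\in L^2$ almost surely, we can take $c_n=0$.

We identify operators with their matrices in a fixed orthonormal basis of $L^2(O)$. The entries of $\mathcal E$ are independent standard complex Gaussian variables, independent of $U$.

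### 2.1. Main result

**Theorem 2.** *There is a Borel map $\Psi$ such that*
$$\Psi(A(u))=u\qquad\text{for }\Pi_0\text{-almost every }u.$$
*In particular, $A$ is injective on a set of prior probability one.*

**Example 1.** Let $U\sim N(0,I)$. The potential in the hidden region is then independent of the potential in $O$, so none of it can be predicted from the accessible part. By Theorem 2 the measurement determines all of it.

**Remark 1.** The exponent $-1/4$ already appears in the direct problem. The second-order term in the perturbation series for the lowest eigenvalue is $-\sum_{0<|k|\le n}|\hat U(k)|^2/|k|^2$. For the prior $N(0,(I-\Delta)^{-r})$ its variance is comparable to $\sum_{0<|k|\le n}|k|^{-4r-4}$, which stays bounded exactly when $r>-1/4$. For smaller $r$, subtracting constants cannot make this term converge.

### 2.2. Convergence in the Bayesian setting

Let $\Pi$ be any prior, Gaussian or not, that is absolutely continuous with respect to $\Pi_0$ and has a finite second moment in $H^\zeta$. For $\Pi=N(0,(I-\Delta)^{-r})$ we can take any $\zeta<r-3/2$. This is the range obtained in [16] for linear elliptic problems.

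Let $M_\delta^{n,k}$ be the upper left $k\times k$ block of $A_n(U)+\delta\mathcal E$. We allow $n=k=\infty$, which is the model (1.1).

**Theorem 3.** *Let $U\sim\Pi$ and $U^{n,k}_\delta=\mathbb E(U\mid M^{n,k}_\delta)$. If $\delta\to0$ and $n,k\to\infty$, at any relative speeds, then*
$$\mathbb E\|U_\delta^{n,k}-U\|^2_{H^\zeta}\to0,\qquad \mathbb E\int\|u-U\|_{H^\zeta}^2\,\Pi(du\mid M^{n,k}_\delta)\to0.$$

### 2.3. Convergence in the frequentist setting

Now let the data $M^\dagger_\delta=A(u^\dagger)+\delta\mathcal E$ come from a fixed true solution.

**Theorem 4.** *Let $\delta_j\downarrow0$. For $\Pi$-almost every $u^\dagger$ and every $\epsilon>0$,*
$$\mathbb E_{u^\dagger}\,\Pi\big(\|u-u^\dagger\|_{H^\zeta}>\epsilon\ \big|\ M^\dagger_{\delta_j}\big)\to0 .$$

## 3. Generalised random potentials

In Sections 3 and 4, $U\sim\Pi_0$. We work with the finite-dimensional variables $U_n$ and prove estimates that are uniform in $n$.

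### 3.1. Gaussian inequalities

Let $V=\sum_i g_ih_i$ be a finite sum with independent standard real Gaussian coefficients. Lipschitz constants refer to the Euclidean norm of $(g_i)$. We denote by $V'$ an independent copy and by $\mathbb E'$ the expectation over it. The following facts are known.

**Lemma 1.**

(a) *(Concentration, [3].) An $\epsilon$-Lipschitz real function of $V$ exceeds its mean, or its median, by more than $t$ with probability at most $\exp(-t^2/2\epsilon^2)$.*

(b) *(Maurey–Pisier, [26].) For an integrable, locally Lipschitz and almost everywhere differentiable map $F$ into a Banach space, and $q\ge1$,*
$$\mathbb E\|F(V)-\mathbb EF(V)\|^q\le(\pi/2)^q\,\mathbb E\,\mathbb E'\|dF[V']\|^q .$$

(c) *(Non-commutative Khintchine inequality, [20, 27].) In the Schatten class $\mathfrak S^q$, $q\ge2$,*
$$\Big(\mathbb E\Big\|\sum g_iB_i\Big\|_{\mathfrak S^q}^2\Big)^{1/2}\le C\sqrt q\,\Big(\Big\|\big(\textstyle\sum B_i^*B_i\big)^{1/2}\Big\|_{\mathfrak S^q}+\Big\|\big(\sum B_iB_i^*\big)^{1/2}\Big\|_{\mathfrak S^q}\Big).$$

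If $h=\sum x_ih_i$ with $|x|=1$, Jensen's inequality gives $\|dF[h]\|^2\le\mathbb E'\|dF[V']\|^2$. This yields the following criterion.

**(L)** Suppose that $\Theta=\min(c,\max_j\|F_j\|)$ is continuous, and that on $\{\Theta<c\}$ the finitely many maps $F_j$ are smooth and satisfy $\mathbb E'\|dF_j[V']\|^2\le\epsilon^2$. Then $\Theta$ is $\epsilon$-Lipschitz.

Conversely, a scalar $\epsilon$-Lipschitz function $\theta$ satisfies $\mathbb E'|d\theta[V']|^2\le\epsilon^2$ almost everywhere.

We also need the product estimate
$$\|fg\|_{H^{\pm s}_\tau}\lesssim\|f\|_{C_\tau}\|g\|_{H^{\pm s}_\tau},\qquad 0<s<1/4. \tag{3.1}$$
With the plus sign it follows from the Gagliardo form of the norm, because $\tau^{-2s}\int\min(1,\tau|y|)^{1/2}|y|^{-3-2s}dy\lesssim1$. This proof also covers Hilbert space valued $f$. The minus sign follows by duality.

### 3.2. The smoothness of the ground state

For a real trigonometric polynomial $V$, let $\lambda(V)$ be the lowest eigenvalue of $-\Delta+V$. Let $e^{W(V)}$ be the positive eigenfunction, normalised by $\int W=0$. The eigenvalue is simple, so both depend smoothly on $V$. With $\gamma=e^{2W}$ we have
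$$V-\lambda=\Delta W+|\nabla W|^2,\qquad -\Delta+V=-e^{-W}\nabla\cdot\gamma\nabla e^{-W}+\lambda. \tag{3.2}$$
Differentiating the first identity gives
$$d\lambda[h]=\frac{\int\gamma h}{\int\gamma},\qquad\nabla\cdot\gamma\nabla\, dW[h]=\gamma\,(h-d\lambda[h]),\qquad\int dW[h]=0 .$$
Denote the linear map $h\mapsto(dW[h],d\lambda[h])$ defined by these equations by $\mathcal S_W$.

Fix $\beta<\beta'<1/4$ and put $\kappa=\beta'-\beta$. There is $\epsilon_0\in(0,1)$ such that, for $W$ and $\widetilde W$ in the ball of radius $\epsilon_0$ in $C^{1/4}$,
$$\|\mathcal S_W\|\lesssim1,\qquad\|\mathcal S_W-\mathcal S_{\widetilde W}\|\lesssim\|W-\widetilde W\|_{C^{1/4}} \tag{3.3}$$
as maps $H^{-\beta'}\to C^{1/2-\beta'}\times\mathbb R$. Indeed, $\gamma$ is a multiplier on $H^{-\beta'}$ by (3.1). For $q=6/(1+2\beta')$ we have $H^{-\beta'}\subset W^{-1,q}$ and $W^{1,q}\subset C^{1/2-\beta'}$. On functions of mean zero, $\nabla\cdot\gamma\nabla:W^{1,q}\to W^{-1,q}$ is inverted by a Neumann series around $\Delta$. Each of these operations is Lipschitz in $W$.

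The unit ball of the Cameron–Martin space of $U_n-U_K$ has radius $O(K^{-\kappa})$ in $H^{-\beta'}$. So if $B:H^{-\beta'}\to C^{1/2-\beta'}$ is bounded, the increments of $B(U_n-U_K)$ have standard deviation $O(K^{-\kappa}\|B\|\,|x-y|^{1/2-\beta'})$, and its values have standard deviation $O(K^{-\kappa}\|B\|)$. Since $1/2-\beta'>1/4$, Kolmogorov's criterion gives
$$\mathbb E\|B(U_n-U_K)\|^2_{C^{1/4}}\lesssim K^{-2\kappa}\|B\|^2. \tag{3.4}$$

Write $W_{K,n}=W(U_n-U_K)$ and $\lambda_{K,n}=\lambda(U_n-U_K)$.

**Lemma 2.** (i) *For large $K$ and all $n\ge K$,*
$$\mathbb P\big(\|W_{K,n}\|_{C^{1/4}}>\epsilon_0/8\big)\le e^{-K^\kappa}.$$

(ii) *Let $K=n^{\kappa/10}$. There are constants $d_n$ such that, with probability at least $1-Cn^{-\kappa}$,*
$$\|W_{K,2n}-W_{K,n}\|_{C^{1/4}}+|\lambda_{K,2n}-\lambda_{K,n}-d_n|\le n^{-\kappa/2}.$$

*Proof.* (i) For $t\in[0,1]$ let $W_t=W(t(U_n-U_K))$ and $\Theta_t=\min(\epsilon_0,\|W_t\|_{C^{1/4}})$. By (3.3), (3.4) and (L), $\Theta_t$ is $CK^{-\kappa}$-Lipschitz.

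Let $\theta_t\in[0,1]$ be a fixed smooth function of $\Theta_t$, equal to one for $\Theta_t\le\epsilon_0/8$ and to zero for $\Theta_t\ge\epsilon_0/2$. By stationarity the function $\mathbb E[\theta_tW_t]$ is constant on $N$. Its integral is zero, so it vanishes. Lemma 1(b) now gives $\mathbb E\|\theta_tW_t\|_{C^{1/4}}\lesssim K^{-\kappa}$.

Suppose that $\mathbb E\Theta_t\le\epsilon_0/16$. By Lemma 1(a), $\mathbb P(\Theta_t>\epsilon_0/8)\le e^{-K^\kappa}$ for large $K$. Hence
$$\mathbb E\Theta_t\le CK^{-\kappa}+e^{-K^\kappa}\le\epsilon_0/32 .$$
The function $t\mapsto\mathbb E\Theta_t$ is continuous and vanishes at zero. The supposition therefore holds up to $t=1$, which proves (i).

(ii) Let $\theta$ be the product of the cutoffs $\theta_1$ for $n$ and $2n$, and let $X=\theta(W_{K,2n}-W_{K,n})$. Again $\mathbb EX=0$. The derivative of $(W_{K,2n}-W_{K,n},\lambda_{K,2n}-\lambda_{K,n})$ in the direction $U'$ is
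$$(\mathcal S_{W_{K,2n}}-\mathcal S_{W_{K,n}})(U'_n-U'_K)+\mathcal S_{W_{K,2n}}(U'_{2n}-U'_n).$$
Lemma 1(b), (3.3), (3.4) and part (i) give
$$\mathbb E\|X\|_{C^{1/4}}^2\lesssim K^{-2\kappa}\,\mathbb E\|X\|_{C^{1/4}}^2+n^{-2\kappa}+e^{-K^\kappa}.$$
The first term on the right can be absorbed, so $\mathbb E\|X\|^2_{C^{1/4}}\lesssim n^{-2\kappa}$.

In the same way, $Y=\theta(\lambda_{K,2n}-\lambda_{K,n})$ has variance $O(n^{-2\kappa})$. The term containing $d\theta$ is harmless: it is supported on an event of probability at most $2e^{-K^\kappa}$, and $|\lambda_{K,2n}-\lambda_{K,n}|\le\|U_{2n}-U_n\|_\infty$ has moments of polynomial size. Put $d_n=\mathbb EY$ and use Chebyshev's inequality. ∎

*Proof of Theorem 1.* Consider two operators of the form
$$H=-e^{-W}\nabla\cdot\gamma\nabla e^{-W}+Q,\qquad\gamma=e^{2W},\quad\|W\|_\infty\le1, \tag{3.5}$$
whose real coefficients $W,Q$ differ by at most $t\le1$ in $L^\infty$. Their lowest eigenvalues differ by $O(t(1+\|Q\|_\infty))$. This follows from the Rayleigh quotient $\int\gamma(|\nabla v|^2+Qv^2)/\int\gamma v^2$, whose minimiser satisfies $\int\gamma|\nabla v|^2\le2\|Q\|_\infty\int\gamma v^2$.

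The same bound holds for the difference of the resolvents. To see this, write $(H-z)^{-1}=e^WB^{-1}e^W$ with $B=-\nabla\cdot\gamma\nabla+\gamma(Q-z)$. The operator $B^{-1}$ and its adjoint have norm $O(1)$ on $L^2$. By the energy identity they have norm $O((1+\|Q\|_\infty)^{1/2})$ from $L^2$ to $H^1$. The resolvent identity gives the claim.

Define $c_n$ by $c_1=0$ and $c_{2n}=c_n+d_n$. By (3.2), $H_n$ has the form (3.5) with
$$W=W_{K,n},\qquad Q=U_K+\lambda_{K,n}-c_n,\qquad\|Q\|_\infty\le2\|U_K\|_\infty+|\Lambda_n|, \tag{3.6}$$
where $\Lambda_n$ is the lowest eigenvalue of $H_n$. Summing the Fourier coefficients gives
$$(\mathbb E\|U_K\|^2_\infty)^{1/2}\lesssim K^{13/4}. \tag{3.7}$$

Take $K=n^{\kappa/10}$. By the Borel–Cantelli lemma, almost surely the bounds in Lemma 2 and the bound $\|U_K\|_\infty\le K^4$ hold for all large dyadic $n$. Compare $H_n$ and $H_{2n}$ after subtracting $\lambda_{K,n}-c_n$ from both. This gives $|\Lambda_{2n}-\Lambda_n|\lesssim n^{-\kappa/2}K^4=n^{-\kappa/10}$, so $\Lambda_n$ converges. Then (3.6) gives the same summable bound for the resolvents. ∎

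## 4. Proof of the main theorem

We first outline the steps. We conjugate $H_n$ by $e^{\tau x_1}$ and let it act on functions that are antiperiodic in $x_1$. The free symbol then has modulus at least $\tau$. For $r<0$ this is not enough for a Neumann series, since already at second order the potential shifts the symbol by about $\tau^{1-2r}$.

Instead we compare the inverse with its own expectation, which is a Fourier multiplier by stationarity. A bound on the inverse implies that it is close to this multiplier. A commutator identity and a reflection symmetry then give a better bound on the multiplier, so a continuity argument closes (Lemmas 4 and 5). Suitable matrix elements of the inverse turn out to be almost linear in $U$ (Lemma 6). Finally, these matrix elements are determined by the data (Lemma 7).

Below, $\tau$ is large and $n\ge\tau$. Implied constants do not depend on $\tau$, $n$ or the parameter $\eta$ introduced later. A quantity is *negligible* if it is $O(\tau^{-j})$ for every $j$. We fix $p<\infty$ so large that
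$$\beta+6/p<1/4 .$$

### 4.1. Elliptic estimates

We work on the space spanned by $e_\xi$, $\xi\in\mathbb Z^3+(\tfrac12,0,0)$, and set
$$H^\tau=e^{-\tau x_1}H_ne^{\tau x_1}=H_n-\tau^2-2i\tau D_1,\qquad\Gamma=\tau^2(H^\tau+2\tau^2)^{-1}.$$
The free version $\Gamma_0$ of $\Gamma$ has the symbol $\tau^2/(|\xi|^2+\tau^2-2i\tau\xi_1)$.

Use the representation (3.6) with $K=\tau^{1/2}$, and put
$$\Theta^0=\max\big(5\epsilon_0^{-1}\|W\|_{C^{1/4}},\ \tau^{-7/4}\|Q\|_\infty\big).$$
Lemma 2(i), (3.7) and the convergence of $\Lambda_n$ show that
$$\mathbb P(\Theta^0\le1)\to1\quad\text{as }\tau\to\infty,\text{ uniformly in }n. \tag{4.1}$$

**Lemma 3.** *If $\Theta^0<5$, then $\Gamma$ exists and there is a smooth real function $b$ with $\|b\|_{C_\tau}\lesssim\tau^{-1/4}$ such that*
$$\|e^{-b}\Gamma f-\Gamma_0f\|_{W^{1,q}_\tau}\lesssim\tau^{-1/4}\|f\|_q,\qquad q\in\{2,p\}, \tag{4.2}$$
$$\|\Gamma\|_{L^2\to H^\beta_\tau}\lesssim1,\qquad\|\Gamma\|_{L^p\to C_\tau}\lesssim\tau^{3/p},\qquad\|\Gamma\|_{H_\tau^{-\beta}\to C_\tau}\lesssim\tau^{3/2}. \tag{4.3}$$
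*The same estimates hold for the adjoints.*

*Proof.* Let $a$ be a mollification of $W$ at scale $1/\tau$, and let $b=W-a$. Then $\|b\|_{C_\tau}\lesssim\tau^{-1/4}$ and $\|\nabla a\|_\infty\lesssim\tau^{3/4}$. With $\nabla_\tau=\nabla+(\tau,0,0)$,
$$e^b(H^\tau+2\tau^2)e^b=-(\nabla_\tau+\nabla a)\cdot e^{2b}(\nabla_\tau-\nabla a)+e^{2b}(Q+2\tau^2).$$
After division by $\tau^2$, this differs from $\Gamma_0^{-1}$ by $O(\tau^{-1/4})$ as a map $W^{1,q}_\tau\to W^{-1,q}_\tau$. The Mikhlin theorem and a Neumann series give
$$\Gamma=e^b\,\widetilde\Gamma\,e^b,\qquad\|\widetilde\Gamma-\Gamma_0\|_{W^{-1,q}_\tau\to W^{1,q}_\tau}\lesssim\tau^{-1/4},\qquad q\in\{2,4,p\}.$$
This proves (4.2). For (4.3) use (3.1) and two embeddings: $W^{1,q}_\tau\subset C_\tau$ has norm $O(\tau^{3/q})$ for $q\ge4$, and $H_\tau^{-\beta}\subset W_\tau^{-1,4}$ has norm $O(\tau^{3/4})$. Taking adjoints only reverses the sign of $\tau$ in $\nabla_\tau$. ∎

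### 4.2. Inverting the conjugated operator

For $0\le\eta\le\tau$ let
$$L_\eta=H^\tau-2i\tau\eta\operatorname{sgn}D_1,\qquad G=G_\eta=\tau^2L_\eta^{-1}.$$
Then $L_\eta=P_0(D)+U_n-c_n$, where
$$P_0(\xi)=|\xi|^2-\tau^2-2i\tau(\xi_1+\eta\operatorname{sgn}\xi_1).$$
The multiplier $S=2+2i\tau^{-1}\eta\operatorname{sgn}D_1$ is uniformly bounded on $L^2$ and on $L^p$, and
$$G=\Gamma(1+SG)=(1+GS)\Gamma. \tag{4.4}$$

For an operator $B$, let $\|B\|_*$ be the sum of the $L^p_xL^2_y$ norms of the kernels of $B$ and $B^*$. It dominates the Hilbert–Schmidt norm and the $L^2\to L^p$ norm. Put
$$T_1=\frac{\tau\log\tau}{1+\eta},\qquad T_2=\tau^{3/2}\log\tau,\qquad\Theta_\eta=\min\Big(5,\ \max\Big(\Theta^0,\frac{\|G\|}{T_1},\frac{\|G\|_*}{T_2}\Big)\Big).$$
We set $\Theta_\eta=5$ when $L_\eta$ is not invertible. Since $\|G\|$ blows up near such potentials, $\Theta_\eta$ is a continuous function of $U_n$.

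Let $\theta\in[0,1]$ be a fixed smooth function of $\Theta_\eta$, equal to one for $\Theta_\eta\le3$ and to zero for $\Theta_\eta\ge4$. It is unchanged when the potential is translated. Hence $\overline G=\mathbb E[\theta G]$ commutes with translations, and $\overline Ge_\xi=m(\xi)e_\xi$ for some numbers $m(\xi)$.

Let $\xi^*=(-\xi_1,\xi')$. The antilinear map $f\mapsto\overline{f(x_1,-x')}$ sends $e_\xi$ to $e_{\xi^*}$ and commutes with $P_0(D)$. It also preserves the law of $U_n$ and the value of $\theta$. Therefore
$$m(\xi^*)=\overline{m(\xi)}. \tag{4.5}$$
We write $P(\xi)=\tau^2/m(\xi)$ for the effective symbol.

**Lemma 4.** *Suppose that $\mathbb P(\Theta_\eta\le2)\ge1/2$. Then $\mathbb P(\theta\ne1)$ is negligible. For $|\xi|,|\xi+v|\le3\tau$ and $v\in\mathbb Z^3$,*
$$\mathbb E\big\|\theta\,\big(Ge_\xi/m(\xi)-e_\xi\big)\big\|^2_{C_\tau}\lesssim\tau^{-1/2+6/p}, \tag{4.6}$$
*and likewise for $G^*$ and $\overline{m(\xi)}$. Moreover,*
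$$|P(\xi)-P_0(\xi)|\lesssim\tau^{7/4},\qquad|P(\xi)|\gtrsim\tau(|\xi_1|+\eta), \tag{4.7}$$
$$\big|(P-P_0)(\xi+v)-(P-P_0)(\xi)\big|\lesssim\tau^{-1/4}\big(\tau|v|+\tau\eta1_{v_1\ne0}+|P(\xi)|+|P(\xi+v)|\big). \tag{4.8}$$
*Finally, the hypothesis improves to $\mathbb P(\Theta_\eta\le1)\ge1/2$.*

*Proof.* Every estimate for $G$ below holds for $G^*$ by the same argument.

**Step 1: derivatives.** Assume that $\Theta_\eta<5$. By (4.3) and (4.4),
$$\|G\|_{L^2\to H^\beta_\tau}\lesssim T_1,\qquad\|G\|_{L^2\to C_\tau}+\|G\|_{H_\tau^{-\beta}\to L^\infty}\lesssim\tau^{3/p}T_2. \tag{4.9}$$
For the last norm we used the second identity in (4.4) and $\|\Gamma\|_{H^{-\beta}_\tau\to L^2}\lesssim1$.

If $|\xi|\le3\tau$, then $\|\Gamma e_\xi\|_2\gtrsim1$ by (4.2). So (4.4) also gives
$$\|Ge_\xi\|_2\gtrsim1,\qquad\|Ge_\xi\|_{C_\tau}\lesssim\tau^{3/p}\|Ge_\xi\|_p. \tag{4.10}$$

Write $U_n'=\sum g_ih_i$. Then $dG[U_n']=-\sum g_iB_i$ with $B_i=\tau^{-2}Gh_iG$. By (2.1), every scalar or Hilbert space valued function $\Phi$ satisfies
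$$\sum_i\Big\|\int h_i\Phi\Big\|^2\lesssim\|\Phi\|^2_{H^\beta}\lesssim\tau^{2\beta}\|\Phi\|^2_{H^\beta_\tau}. \tag{4.11}$$
We apply this to the three functions
$$\Phi(y)=G(\cdot,y)\,Gf(y),\qquad\Phi(y)=G(x,y)\,G(y,\cdot),\qquad\Phi(y)=G(x,y)\,Ge_\xi(y).$$
By (4.9), the $L^2$-valued functions $y\mapsto G(\cdot,y)$ and $y\mapsto G(y,\cdot)$ have $C_\tau$ norm $O(\tau^{3/p}T_2)$. The scalar function $G(x,\cdot)$ has $H^\beta_\tau$ norm of the same size, uniformly in $x$. Put $\epsilon=\tau^{\beta-1/2+6/p}\log\tau$. Then (3.1) gives
$$\sum_i\|B_if\|_2^2\lesssim\epsilon^2T_1^2\|f\|_2^2,\qquad\sum_i\|B_i(x,\cdot)\|_2^2\lesssim\epsilon^2T_2^2,\qquad\sum_i|B_ie_\xi(x)|^2\lesssim\epsilon^2\|Ge_\xi\|_p^2 .$$

The first two bounds control $\sum B_i^*B_i$ in operator norm and in trace norm, and similarly $\sum B_iB_i^*$. We can therefore use Lemma 1(c) with $q=\log\tau$. For the other two norms we use the equivalence of Gaussian moments. Since $\epsilon\sqrt{\log\tau}\le\tau^{-1/4}$, we obtain
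$$\frac{\mathbb E'\|dG[U_n']\|^2}{T_1^2}+\frac{\mathbb E'\|dG[U_n']\|_*^2}{T_2^2}+\frac{\mathbb E'\|dG[U_n']e_\xi\|_p^2}{\|Ge_\xi\|_p^2}\lesssim\tau^{-1/2}. \tag{4.12}$$

**Step 2: concentration.** The derivatives of the two terms in $\Theta^0$ are controlled by (3.3), (3.4) and (3.7). Together with (4.12) and (L), this shows that $\Theta_\eta$ is $O(\tau^{-c})$-Lipschitz for some $c>0$. By Lemma 1(a) and the hypothesis, $\mathbb P(\Theta_\eta>3)$ is negligible.

Terms containing $d\theta$ are therefore negligible in Lemma 1(b), and
$$\mathbb E\|\theta G-\overline G\|^2\lesssim\tau^{-1/2}T_1^2,\qquad\mathbb E\|\theta G-\overline G\|_*^2\lesssim\tau^{-1/2}T_2^2. \tag{4.13}$$
Let $|\xi|\le3\tau$, $m=m(\xi)$ and $Y=(\mathbb E\|\theta Ge_\xi-me_\xi\|_p^2)^{1/2}$. The same argument gives $Y\lesssim\tau^{-1/4}(Y+|m|)$, up to a negligible term. By (4.10), $Y+|m|\gtrsim1$. Hence
$$|m|\gtrsim1,\qquad\mathbb E\|\theta(Ge_\xi/m-e_\xi)\|_p^2\lesssim\tau^{-1/2}. \tag{4.14}$$

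Put $w=Ge_\xi/m$. By (4.4),
$$w=\Gamma\big((m^{-1}+S(\xi))e_\xi+S(w-e_\xi)\big).$$
So (4.2) shows that $e^{-b}w=se_\xi+O(\tau^{-1/4}+\|w-e_\xi\|_p)$ in $W^{1,p}_\tau$, where
$$s=\Gamma_0(\xi)\big(m^{-1}+S(\xi)\big)=1+\tau^{-2}\Gamma_0(\xi)\big(P(\xi)-P_0(\xi)\big).$$
The number $s$ is deterministic. Comparing with (4.14) gives $s=1+O(\tau^{-1/4})$, which is the first bound in (4.7). It also follows that
$$\mathbb E\|\theta(e^{-b}w-e_\xi)\|^2_{W^{1,p}_\tau}\lesssim\tau^{-1/2}. \tag{4.15}$$
This implies (4.6) by Sobolev embedding.

**Step 3: a commutator identity.** Let $\tilde w=G^*e_{\xi+v}/\overline{m(\xi+v)}$. By (4.15) and Chebyshev's inequality, there is a realisation with $\theta=1$ for which
$$\|e^{-b}w-e_\xi\|_{H^1_\tau}+\|e^{-b}\tilde w-e_{\xi+v}\|_{H^1_\tau}\lesssim\tau^{-1/4}.$$
We fix such a realisation. We have $L_\eta w=P(\xi)e_\xi$ and $L_\eta^*\tilde w=\overline{P(\xi+v)}e_{\xi+v}$. The potential commutes with multiplication by $e_v$, so evaluating $([L_\eta,e_v]w,\tilde w)$ in two ways gives
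$$P(\xi+v)\,(w,e_\xi)-P(\xi)\,(e_{\xi+v},\tilde w)=\big((P_0(D+v)-P_0(D))w,\ e_{-v}\tilde w\big). \tag{4.16}$$
Both inner products on the left are $1+O(\tau^{-1/4})$.

The multiplier on the right is $2v\cdot D$ plus a multiplier bounded by $C(\tau|v|+\tau\eta1_{v_1\ne0})$. For the bounded part, closeness in $L^2$ suffices. For $D$ we use the identity
$$(D(e^bf),e^bg)=\tfrac12(e^{2b}Df,g)+\tfrac12(e^{2b}f,Dg),$$
whose right side contains no derivative of $b$. It gives $(Dw,e_{-v}\tilde w)=\xi+O(\tau^{3/4})$. Thus (4.16) implies (4.8).

Take $\xi+v=\xi^*$ in (4.8) and use (4.5). We get
$$\operatorname{Im}P(\xi)=-2\tau(\xi_1+\eta\operatorname{sgn}\xi_1)\big(1+O(\tau^{-1/4})\big)+O\big(\tau^{-1/4}|P(\xi)|\big). \tag{4.17}$$
This proves the second bound in (4.7).

**Step 4: the size of $\overline G$.** Let
$$Z=\{\xi:\ |\xi_1|\le\tau/4,\ \tau/2\le|\xi'|\le2\tau\}.$$
Outside $Z$ we have $|P_0|\gtrsim\tau^2+|\xi|^2$, so the symbol of $1-\Gamma_0S$ is bounded away from zero there. By (4.4),
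$$(1-\Gamma_0S)G=\Gamma+(\Gamma-\Gamma_0)SG .$$
Take operator and Hilbert–Schmidt norms, multiply by $\theta$ and average. Lemma 3 gives
$$\sup_{\xi\notin Z}|m(\xi)|\lesssim1+\tau^{-1/4}T_1,\qquad\sum_{\xi\notin Z}|m(\xi)|^2\lesssim\tau^3 .$$

For each fixed $\xi_1$, the lattice points of $Z$ are covered by $O(\tau)$ segments in $Z$ of the following kind. Each is parallel to the $\xi_j$-axis, where $j=2$ or $3$, and on it $\xi_j$ has a fixed sign and $|\xi_j|\ge\tau/3$. Two points of one segment satisfy $|P_0(\xi+v)-P_0(\xi)|\ge2\tau|v|/3$. By (4.8),
$$|P(\xi)|+|P(\xi+v)|\gtrsim\tau|v| .$$
Let $\xi^0$ minimise $|P|$ on the segment. Together with (4.7) this gives
$$|m(\xi)|\lesssim\frac{\tau}{|\xi_1|+\eta+|\xi-\xi^0|}.$$
Recall that $|\xi_1|\ge1/2$. The sum of $|m|^2$ over one segment is $O(\tau^2/|\xi_1|)$, so the sum over $Z$ is $O(\tau^3\log\tau)$. Consequently
$$\|\overline G\|=o(T_1),\qquad\|\overline G\|_*=2\Big(\sum_\xi|m(\xi)|^2\Big)^{1/2}=o(T_2),$$
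uniformly in $n$ and $\eta$. With (4.1) and (4.13), this gives $\mathbb P(\Theta_\eta\le1)\ge1/2$ for large $\tau$. ∎

**Lemma 5.** *For all large $\tau$ and all $n\ge\tau$, the conclusions of Lemma 4 hold at $\eta=0$.*

*Proof.* At $\eta=\tau$ the symbol of $1-\Gamma_0S$ is bounded away from zero everywhere. On $\{\Theta^0\le1\}$, Lemma 3 and (4.4) then give $\|G\|\lesssim1$ and $\|G\|_*\lesssim\tau^{3/2}$. By (4.1), the hypothesis of Lemma 4 holds at $\eta=\tau$.

Suppose that $\Theta_\eta\le1$ and $0\le\eta-\eta'\le1/(4\log\tau)$. Then $\tau^{-2}\|L_{\eta'}-L_\eta\|\,\|G_\eta\|\le1/2$. So $G_{\eta'}$ equals $G_\eta$ multiplied, on whichever side we choose, by an operator of norm at most two. This gives $\Theta_{\eta'}\le2$.

By the last assertion of Lemma 4, its hypothesis passes from $\eta$ to $\eta'$. We reach $\eta=0$ in finitely many steps, and no constants accumulate. ∎

From now on $\eta=0$. Where $\theta\neq0$ we have $\|(H^\tau)^{-1}\|\le4\tau^{-1}\log\tau$, so
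$$H_n\ge-\tau^2,\qquad\|(H^\tau-z)^{-1}\|\le1. \tag{4.18}$$
Moreover,
$$\tau^2(H^\tau-z)^{-1}-G=z\tau^{-2}G(1-z\tau^{-2}G)^{-1}G.$$
By (4.9), this operator maps $e_\xi$ to a function of $C_\tau$ norm $O(\tau^{-1/4}\|Ge_\xi\|_2)$. Hence (4.6) and its adjoint version remain true with $\tau^2(H^\tau-z)^{-1}$ in place of $G$.

### 4.3. Recovering linear functionals of the potential

Choose $\ell\in(0,1)$ so that the slab $\Sigma=\{\pi-2\ell<|x_1|\le\pi\}$ lies in $O$. Let $g\in C_c^\infty(-\pi,\pi)$ be real, with $g'(x_1)$ supported in $\Sigma$. For $k'\in\mathbb Z^2$ and a unit vector $\omega\in\mathbb R^2$ put
$$\psi(x)=g(x_1)\,e^{-(\omega\cdot k')x_1-ik'\cdot x'}. \tag{4.19}$$

**Lemma 6.** *There are deterministic functions $\phi_1,\phi_2$, depending on $\tau$ and $n$, supported in $\Sigma$ and of $L^2$ norm $O(\tau)$, with the following property. If*
$$F=((H^\tau-z)^{-1}\phi_1,\phi_2),\qquad X=\theta\Big(F+\int U_n\psi\Big),$$
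*then $\mathbb E|X-\mathbb EX|\to0$ as $\tau\to\infty$, uniformly in $n\ge\tau$.*

*Proof.* We first find a frequency where $P$ is small. Fix $\xi_1=1/2$. Move $\xi'$ along a nearest-neighbour path in $\mathbb Z^2$ that stays within bounded distance of the ray through $\omega$, from $|\xi'|\approx\tau/2$ to $|\xi'|\approx2\tau$. By (4.7), $\operatorname{Re}P$ changes sign between two consecutive points $\xi$ and $\xi+v$. Then (4.8) and (4.17) give
$$|P(\xi)|+|P(\xi+v)|\lesssim\tau+\tau^{-1/4}\big(|P(\xi)|+|P(\xi+v)|\big).$$
So $|P(\tfrac12,\xi')|\lesssim\tau$ at this point, and (4.7) gives $\xi'/\tau\to\omega$.

Fix this $\xi'$ and put $\nu=\operatorname{Re}P(\tfrac12,\xi')/2\tau$ and $\tilde\nu=\nu+\omega\cdot k'$. These numbers are bounded. For each fixed $\xi_1$, (4.8) and (4.17) give
$$\frac{P(\xi_1,\xi')}{2\tau}=\nu-i\xi_1+o(1),\qquad\frac{P(\xi_1,\xi'+k')}{2\tau}=\tilde\nu-i\xi_1+o(1). \tag{4.20}$$

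Take a real $\tilde g\in C_c^\infty(-\pi,\pi)$ that equals one on $\operatorname{supp}g\cup[-\pi+\ell,\pi-\ell]$. Extend $\alpha_1=ge^{\nu x_1}$ and $\alpha_2=\tilde ge^{-\tilde\nu x_1}$ antiperiodically, and set
$$\phi_1=2\tau e^{i\xi'\cdot x'}(\nu-\partial_1)\alpha_1,\qquad\phi_2=2\tau e^{i(\xi'+k')\cdot x'}(\tilde\nu+\partial_1)\alpha_2 .$$
These are supported in $\Sigma$, because they contain the factors $g'$ and $\tilde g'$ respectively. Let
$$w_1=(H^\tau-z)^{-1}\phi_1,\qquad w_2=((H^\tau-z)^{-1})^*\phi_2 .$$
Then $dF[h]=-\int hw_1\overline{w_2}$. Lemma 1(b) and (4.11) give, up to a negligible term,
$$\mathbb E|X-\mathbb EX|\lesssim\mathbb E\,\theta\,\|w_1\overline{w_2}-\psi\|_{H^\beta}. \tag{4.21}$$

Define the deterministic function
$$w_1^0=e^{i\xi'\cdot x'}\sum_{|\xi_1|\le\tau}\frac{2\tau(\nu-i\xi_1)}{P(\xi_1,\xi')}\,\hat\alpha_1(\xi_1)e^{i\xi_1x_1}.$$
Define $w_2^0$ in the same way from $\xi'+k'$, $\tilde\nu+i\xi_1$, $\overline P$ and $\alpha_2$. The coefficients $\hat\alpha_j$ decay rapidly, uniformly in $\tau$ and $n$, and $|P|\gtrsim\tau$. So (4.20) and dominated convergence give
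$$w_1^0\,\overline{w_2^0}\to\psi\quad\text{in }C^1 .$$

Summing (4.6) over $|\xi_1|\le\tau$ gives
$$\big(\mathbb E\|\theta(w_j-w_j^0)\|^2_{C_\tau}\big)^{1/2}\lesssim\tau^{-1/4+3/p}.$$
The frequencies $|\xi_1|>\tau$ contribute negligibly by (4.9). The event $0<\theta<1$ also contributes negligibly to (4.21), since the norms of $w_j$ are polynomially bounded on it.

The functions $w^0_j$ are bounded in the algebra $C_\tau$, and $\|f\|_{H^\beta}\lesssim\tau^\beta\|f\|_{C_\tau}$. The right side of (4.21) is therefore $O(\tau^{\beta-1/4+3/p})+o(1)$, which tends to zero. ∎

### 4.4. From the measurement to the conjugated operator

The next lemma is deterministic. Its constant involves no norm of the potentials, which will allow us to let $n\to\infty$.

**Lemma 7.** *Fix $\tau$. For $j=1,2$, let $\mathcal H_j$ be Schrödinger operators on $N$ with smooth real potentials that satisfy (4.18). Let $\mathcal A_j=1_\Sigma(\mathcal H_j-z)^{-1}1_\Sigma$. There is $C=C(\tau,z,\ell)$ such that, for all $\mu\ge C$,*
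$$\big\|1_\Sigma\big[(\mathcal H_1^\tau-z)^{-1}-(\mathcal H_2^\tau-z)^{-1}\big]1_\Sigma\big\|\le C\mu^C\big(\|\mathcal A_1-\mathcal A_2\|+e^{-\mu\ell/2}\big).$$

*Proof.* We write $\approx$ for equality up to an operator bounded by the right side. All operators act on $L^2((-\pi,\pi)\times\mathbb T^2)$. For now we drop the index $j$.

Let $\mathcal H(\rho)$ be $\mathcal H$ with the condition $w(x_1+2\pi,x')=\rho w(x)$. For $\rho=-e^{2\pi\tau}$ we have $\mathcal H(\rho)=e^{\tau x_1}\mathcal H^\tau e^{-\tau x_1}$. So it suffices to compare the resolvents of $\mathcal H_j(\rho)$ for this $\rho$.

Let $\widetilde R$ be the inverse of $\mathcal H-z+\mu^2$ on the cover $\mathbb R\times\mathbb T^2$. The bound $\mathcal H\ge-\tau^2$ holds there too, by the ground state representation (3.2). If $f$ is real and bounded with $|\nabla f|\le\mu/2$, then
$$\operatorname{Re}\,e^f(\mathcal H-z+\mu^2)e^{-f}\ge\tfrac34\mu^2-\tau^2-|z|\ge1 .$$
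This gives the Combes–Thomas bound [8]
$$\|1_E\widetilde R\,1_{E'}\|\le e^{-\mu\operatorname{dist}(E,E')/2}.$$

The operator $R(\rho)=(\mathcal H(\rho)-z+\mu^2)^{-1}$ has the kernel $\sum_{l\in\mathbb Z}\rho^l\widetilde R(x,(y_1+2\pi l,y'))$. Let $1_\pm$ be the indicators of $\{\pm x_1>\pi-\ell\}$. By the last bound, only the terms $|l|\le1$ matter, and those with $l=\pm1$ matter only near the two ends. Hence
$$R(\rho)\approx R(1)+B,\qquad B=(\rho-1)1_+R(1)1_-+(\rho^{-1}-1)1_-R(1)1_+ . \tag{4.22}$$

Next we show that $B$ is approximately determined by $\mathcal A$. Let $\hat R=(\mathcal H-z+\mu^21_\Sigma)^{-1}$ on the torus, and let $\hat{\mathcal A}=1_\Sigma\hat R1_\Sigma$. We have $\|\hat R\|\le|\operatorname{Im}z|^{-1}$ and $\hat R-R(1)=\mu^2R(1)1_{N\setminus\Sigma}\hat R$. Thus
$$1_\pm R(1)1_\mp\approx1_\pm\hat{\mathcal A}1_\mp .$$
The resolvent identity also gives $\mathcal A-\hat{\mathcal A}=\mu^2\mathcal A\hat{\mathcal A}=\mu^2\hat{\mathcal A}\mathcal A$. Therefore
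$$\hat{\mathcal A}_1-\hat{\mathcal A}_2=(1-\mu^2\hat{\mathcal A}_1)(\mathcal A_1-\mathcal A_2)(1-\mu^2\hat{\mathcal A}_2)\approx0 .$$
It follows that $B_1\approx B_2$, so we may use $B=B_1$ in (4.22) for both operators.

Finally, put
$$X_j=1+\mu^2(\mathcal H_j-z)^{-1},\qquad Y_j=1+\mu^2(\mathcal H_j(\rho)-z)^{-1}.$$
These have norm $O(\mu^2)$, and their inverses are $1-\mu^2R_j(1)$ and $1-\mu^2R_j(\rho)$. By (4.22), $X_j^{-1}\approx Y_j^{-1}+\mu^2B$. Hence
$$Y_1-Y_2\approx Y_1X_1^{-1}(X_1-X_2)X_2^{-1}Y_2\approx(1+\mu^2Y_1B)(X_1-X_2)(1+\mu^2BY_2).$$
Multiply by $1_\Sigma$ on both sides. Since $B=1_\Sigma B1_\Sigma$ and $1_\Sigma(X_1-X_2)1_\Sigma=\mu^2(\mathcal A_1-\mathcal A_2)$, we get $1_\Sigma(Y_1-Y_2)1_\Sigma\approx0$. ∎

*Proof of Theorem 2.* The field $U$ takes values in the separable space $H^{-2}$. Let $U^1$ and $U^2$ be conditionally independent draws from the law of $U$ given $A(U)$. Both have law $\Pi_0$, and $A(U^1)=A(U^2)$ almost surely. It suffices to prove that $U^1=U^2$ almost surely. The conditional law is then a Dirac measure, and its location defines $\Psi$.

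Fix $\psi$ as in (4.19) and $\epsilon>0$. Let $F^j$, $\theta^j$ and $X^j$ be the variables of Lemma 6 computed from $U^j$. The functions $\phi_1,\phi_2$ and the number $\mathbb EX^j$ are the same for $j=1,2$. Thus, outside an event whose probability tends to zero as $\tau\to\infty$, uniformly in $n$,
$$\theta^1=\theta^2=1,\qquad\Big|\int(U^1_n-U^2_n)\psi\Big|\le|F^1-F^2|+\epsilon .$$

Keep $\tau$ fixed and let $n\to\infty$. By Theorem 1, $\|A_n(U^1)-A_n(U^2)\|\to0$ almost surely. Lemma 7, in which $\mu$ is arbitrary, then shows that $\theta^1\theta^2|F^1-F^2|\to0$. Letting afterwards $\tau\to\infty$ and $\epsilon\to0$, we conclude that
$$\langle U^1-U^2,\psi\rangle=0\quad\text{almost surely}. \tag{4.23}$$
This holds simultaneously for all $k'$ and for countable dense sets of $g$ and $\omega$. By continuity it holds simultaneously for all $\psi$ of the form (4.19).

Let $h=U^1-U^2$, and let $h_{k'}(x_1)$ be its Fourier coefficients in $x'$. Taking $g$ supported in $\Sigma$ shows that every $h_{k'}$ vanishes on $\pi-2\ell<|x_1|<\pi$. So the restriction of $h_{k'}$ to $(-\pi,\pi)$ has compact support.

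Now take $g=1$ near this support. If $k'\ne0$, (4.23) says that the Laplace transform of the restriction vanishes on $[-|k'|,|k'|]$. The transform is entire, so $h_{k'}=0$ on $(-\pi,\pi)$.

By stationarity we can repeat the argument with the plane $x_1=\pi$ moved slightly within $O$. It follows that $h$ depends only on $x_1$ and vanishes near that plane. Interchanging the first two coordinates, we see that $h$ also depends only on $x_2$. Hence $h$ is constant, and the constant is zero. ∎

## 5. Posterior distribution

### 5.1. Contraction of the posterior distribution

Since $\Pi$ is absolutely continuous with respect to $\Pi_0$, the almost sure statements of Theorems 1 and 2 also hold for $U\sim\Pi$.

*Proof of Theorem 3.* Let $\epsilon>0$. By Theorem 2, $U$ is a square integrable $H^\zeta$-valued function of the entries of $A(U)$. So there is a bounded continuous function $\Psi_\epsilon$ of finitely many entries with
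$$\mathbb E\|\Psi_\epsilon(A(U))-U\|^2_{H^\zeta}<\epsilon .$$
Each entry of $M^{n,k}_\delta$ converges almost surely to the corresponding entry of $A(U)$. The conditional mean minimises the mean square error, so dominated convergence gives
$$\limsup\mathbb E\|U^{n,k}_\delta-U\|^2_{H^\zeta}\le\lim\mathbb E\|\Psi_\epsilon(M^{n,k}_\delta)-U\|^2_{H^\zeta}<\epsilon .$$
Given the data, $U$ and a posterior draw are independent and have the same law. The second expectation in the theorem is therefore twice the first. ∎

*Proof of Theorem 4.* We use Doob's argument [9]. Let $Y_t=tA(U)+B_t$, where the entries of $B$ are independent complex Brownian motions, independent of $U$. For $t=\delta^{-2}$ the pair $(U,Y_t/t)$ has the law of $(U,M_\delta)$. The bridge $(Y_s-sY_t/t)_{s\le t}$ is independent of $(U,Y_t)$, so conditioning on $Y_t$ is the same as conditioning on $(Y_s)_{s\le t}$.

Since $Y_t/t\to A(U)$ entrywise, Theorem 2 shows that $U$ is almost surely a function of the whole path. By martingale convergence along $t_j=\delta_j^{-2}$, the posterior probability of any fixed Borel set converges almost surely to its indicator at $U$. Apply this to a countable base of open sets in $H^\zeta$. Fubini's theorem and bounded convergence finish the proof. ∎

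### 5.2. Discussion

In the Bayesian setting, consistency needs injectivity only on a set of prior probability one. We have proved this directly, using the prior in place of a deterministic uniqueness theorem. The same condition $\beta<1/4$ governs the construction of the forward map in Lemma 2 and its inversion in Lemma 6.

Theorem 2 does not exclude that an atypical potential has the same data as a typical one, and Theorem 4 concerns almost every true solution. We have not determined the speed of convergence.

Stationarity and the reflection symmetry (4.5) are essential to our proof. It would be interesting to know whether almost sure uniqueness survives for the variable coefficient covariances of [16], for an arbitrary open measurement set, or for conductivities whose logarithm is a rough Gaussian field.

## References

[1] K. Abraham and R. Nickl, *On statistical Calderón problems*, Math. Stat. Learn. 2 (2020), 165–216.

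[2] A. Black, R. Drogin and F. Hernández, *Self-consistent equations and quantum diffusion for the Anderson model*, preprint, 2025.

[3] V. I. Bogachev, *Gaussian Measures*, Amer. Math. Soc., 1998.

[4] N. Burq and N. Tzvetkov, *Random data Cauchy theory for supercritical wave equations I: local theory*, Invent. Math. 173 (2008).

[5] P. Caro, T. Helin and M. Lassas, *Inverse scattering for a random potential*, Anal. Appl. 17 (2019).

[6] P. Caro and K. M. Rogers, *Global uniqueness for the Calderón problem with Lipschitz conductivities*, Forum Math. Pi 4 (2016).

[7] L. Chen, Y. Jiang, H. Liu and L. Tao, *Determining $W^{1,n}$ conductivities for Calderón's problem in $\mathbb R^n$*, arXiv:2610.01529.

[8] J. M. Combes and L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys. 34 (1973).

[9] J. L. Doob, *Application of the theory of martingales*, in Le Calcul des Probabilités et ses Applications, CNRS, 1949.

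[10] M. Gubinelli, B. Ugurcan and I. Zachhuber, *Semilinear evolution equations for the Anderson Hamiltonian in two and three dimensions*, Stoch. Partial Differ. Equ. Anal. Comput. 8 (2020).

[11] B. Haberman, *Uniqueness in Calderón's problem for conductivities with unbounded gradient*, Comm. Math. Phys. 340 (2015).

[12] B. Haberman, *Unique determination of a magnetic Schrödinger operator with unbounded magnetic potential from boundary data*, Int. Math. Res. Not. (2018).

[13] B. Haberman and D. Tataru, *Uniqueness in Calderón's problem with Lipschitz conductivities*, Duke Math. J. 162 (2013).

[14] P. Hähner, *A periodic Faddeev-type solution operator*, J. Differential Equations 128 (1996).

[15] M. Hairer and C. Labbé, *A simple construction of the continuum parabolic Anderson model on $\mathbf R^2$*, Electron. Commun. Probab. 20 (2015).

[16] H. Kekkonen, M. Lassas and S. Siltanen, *Posterior consistency and convergence rates for Bayesian inversion with hypoelliptic operators*, Inverse Problems 32 (2016); arXiv:1507.01772.

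[17] C. Labbé, *The continuous Anderson Hamiltonian in $d\le3$*, J. Funct. Anal. 277 (2019).

[18] M. Lassas, L. Päivärinta and E. Saksman, *Inverse scattering problem for a two dimensional random potential*, Comm. Math. Phys. 279 (2008).

[19] P. Linares, F. Otto, M. Tempelmayr and P. Tsatsoulis, *A diagram-free approach to the stochastic estimates in regularity structures*, Invent. Math. 237 (2024).

[20] F. Lust-Piquard, *Inégalités de Khintchine dans $C_p$ $(1<p<\infty)$*, C. R. Acad. Sci. Paris 303 (1986).

[21] T. Matsuda and W. van Zuijlen, *Anderson Hamiltonians with singular potentials*, arXiv:2211.01199.

[22] F. Monard, R. Nickl and G. P. Paternain, *Consistent inversion of noisy non-Abelian X-ray transforms*, Comm. Pure Appl. Math. 74 (2021).

[23] R. Nickl, *Bayesian Non-linear Statistical Inverse Problems*, EMS Press, 2023.

[24] R. G. Novikov, *Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$*, Funct. Anal. Appl. 22 (1988).

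[25] OpenAI, *Nonuniqueness for bounded measurable scalar conductivities in three dimensions*, preprint, github.com/openai/math, 2026.

[26] G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, in Probability and Analysis, Lecture Notes in Math. 1206, Springer, 1986.

[27] G. Pisier, *Non-commutative vector valued $L_p$-spaces and completely $p$-summing maps*, Astérisque 247 (1998).

[28] J. Sylvester and G. Uhlmann, *A global uniqueness theorem for an inverse boundary value problem*, Ann. of Math. 125 (1987).
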